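\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Limits of random linear network coding]{Tracy--Widom and GUE limits of random linear network coding over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time that random linear network coding over a finite field $\F_q$ needs to carry $k$ packets across a line of $\ell$ erasure links. We find the exact distribution of this delay for every $q$, $k$, $\ell$ and every choice of erasure probabilities.

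For identical links we prove that the delay has GUE Tracy--Widom fluctuations as $k,\ell\to\infty$, with no restriction on the relative size of $k$ and $\ell$. The centering and the scale are explicit. When $k$ and $\ell$ are comparable, the size of the field changes the delay at leading order. For a fixed network with $d$ worst links the limit is the largest eigenvalue of a $d\times d$ GUE matrix. We also prove a Tracy--Widom law for the corank of a product of random triangular matrices over $\F_q$.

The proofs lift the transfer matrix of the network to a local ring, where its cokernel is distributed according to a Hall--Littlewood measure. The resulting determinants are analyzed along one lemniscate, which is a descent contour for all parameters at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
We first recall the problem and fix the model. The theorems follow in Section \ref{Smain}.

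\subsection{Preface}
Suppose that $k$ packets have to be sent, without feedback, through a chain of $\ell$ links, where link $j$ erases each transmission with probability $\epsilon_j$. In {\em random linear network coding} \cite{Ho,LMKE} packets are vectors over a finite field $\F_q$, and in each time slot every node sends a random linear combination of all the packets it holds. This rule attains the min-cut capacity $1-\max_j\epsilon_j$ \cite{LMKE,PFS}. Capacity describes only the leading order of the decoding time $D$, and only when $k\to\infty$ in a fixed network. The {\em delay problem} asks how long decoding actually takes.

Pakzad, Fragouli and Shokrollahi \cite{PFS} considered two identical links over $\F_2$ and bounded the excess of $D$ over $k/(1-\epsilon)$ by $O(\sqrt{k\log k})$. Dikaliotis, Dimakis, Ho and Effros \cite{DDHE} showed that the expected excess is bounded if there is a unique worst link, and left the case of several worst links open. Their analysis assumes that no transmission is wasted through an accidental linear dependence, which amounts to setting $q=\infty$. Heidarzadeh and Banihashemi \cite{HB} pointed out that this assumption fails for small fields, and proved upper bounds on $D$ over $\F_2$ for any number of links.

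For $q=\infty$ the network is a series of queues and $D$ is a last passage time. Its limit laws are known from the work of Glynn and Whitt \cite{GW}, Baryshnikov \cite{Bar}, Gravner, Tracy and Widom \cite{GTW} and Johansson \cite{Joh}. The same queues describe forwarding with feedback or with global state information, see \cite{DPK,CW}. Over a finite field a link wastes a positive fraction of its transmissions whenever its backlog is short, and in a long network backlogs are short. To our knowledge, in this case neither the law of $D$, nor its limiting fluctuations, nor even its leading order for $k$ comparable to $\ell$ had been determined. We determine all three.

The transfer matrix of the network is a product of random triangular matrices and random diagonal projections. We lift it to the ring $\F_q[[\varpi]]$ and show that the type $\lambda$ of its cokernel follows a Hall--Littlewood measure with $t=1/q$. The corank of the transfer matrix is the length $\lambda_1'$ of $\lambda$. This makes available the method of Macdonald difference operators of Borodin and Corwin \cite{BC}, which was used by Dimitrov \cite{Dim} to obtain Tracy--Widom asymptotics for $\lambda_1'$ in a Hall--Littlewood model of plane partitions. We also use an idea of Borodin \cite{Bor}, who compares such observables with those of a Schur measure \cite{Ok}. The main analytic difficulty is that our Schur measure has infinitely many parameters and that the ratio $k/\ell$ is unrestricted. We deal with it by writing the phase function as a positive mixture of elementary phases which share a descent contour.

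Hall--Littlewood processes were connected to products of $p$-adic matrices by Van Peski \cite{VP1}. The corank of a product of uniform square matrices over a finite field \cite{VP2,NVP}, and that of a single triangular matrix \cite{VP3,Mes}, grow logarithmically and have bounded fluctuations. Theorem \ref{Ttri} shows that products of many triangular matrices belong instead to the Kardar--Parisi--Zhang class.

\subsection{The delay $D$}
Fix a prime power $q$, integers $k,\ell\ge1$ and numbers $\epsilon_1,\dots,\epsilon_\ell\in[0,1)$. Each of the nodes $0,1,\dots,\ell$ holds a subspace of $\F_q^k$. Initially node $0$ holds $\F_q^k$ and the others hold $\{0\}$. In each time slot $1,2,\dots$ the following happens for $j=1,\dots,\ell$ in turn. Node $j-1$ sends a uniformly random vector of its current subspace. With probability $\epsilon_j$ the vector is erased, and otherwise node $j$ adjoins it to its subspace. All random choices are independent. The {\em delay} $D$ is the first time slot at the end of which node $\ell$ holds $\F_q^k$.

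\begin{remark}
As in \cite{PFS,DDHE,HB}, links have no latency. If a received packet can be used only from the next slot on, then shifting the clock of link $j$ by $j-1$ shows that the delay is distributed as $D+\ell-1$.
\end{remark}

Throughout we write
\begin{equation}\label{Ephi}
t=\frac1q,\qquad \beta_j=\frac{\epsilon_j}{1-\epsilon_j},\qquad \varphi(z)=\frac{(1-tz)^{\ell-1}}{\prod_{j=1}^{\ell}(1+\beta_jz)}.
\end{equation}
We put $\epsilon_*=\max_j\epsilon_j$ and $\beta_*=\max_j\beta_j$, and let $d$ be the number of $j$ with $\epsilon_j=\epsilon_*$.

\subsection{Main results}\label{Smain}
We denote by $[y^i]f$ the coefficient of $y^i$ in a power series $f$. Let $M_n$ be the $n\times n$ matrix
$$M_n(i,j)=[y^i]\ \varphi(1+y)\,(ty+t-1)^j,\qquad 0\le i,j\le n-1.$$

\begin{theorem}\label{Texact}
For all $q,k,\ell,\epsilon_1,\dots,\epsilon_\ell$ and all $n\ge1$,
$$\PP(D\le n)=t^{-k(k-1)/2}\prod_{i=1}^k(1-t^i)\cdot[\zeta^k]\det(I+\zeta M_n).$$
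In particular, the law of $D$ does not depend on the order of the links.
\end{theorem}

Let $\BB$ be the multiset which contains $\beta_jt^r$ for each $r\ge0$ and each $j$ with $\beta_j>0$, and $\ell-1$ copies of $-t^r$ for each $r\ge1$. We exclude the trivial network with one lossless link, so that $\BB$ is not empty. Define
\begin{equation}\label{EN}
N=\min_{0<p<1-\epsilon_*}\left[\frac kp+\sum_{b\in\BB}\frac{|b|}{1-(1+b)p}\right].
\end{equation}
The function in brackets is strictly convex and diverges at both ends of the interval. From now on $p$ denotes its minimizer, and
\begin{equation}\label{Esigma}
u=\frac p{1-p},\qquad \sigma^3=\frac{u^2}{1+u}\sum_{b\in\BB}\frac{|b|(1+b)}{(1-bu)^3},\qquad \delta=1-\beta_*u\in(0,1].
\end{equation}

\begin{theorem}\label{TTW}
Consider any sequence of parameters $(q,k,\ell,\epsilon_1,\dots,\epsilon_\ell)$ along which $\sigma\delta\to\infty$. Then $\sigma/p=o(N)$ and, for every $s\in\mathbb{R}$,
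$$\lim\PP\left(\frac{D-N}{\sigma/p}\le s\right)=F_{GUE}(s).$$
The condition $\sigma\delta\to\infty$ holds in each of the following cases:
\begin{enumerate}
\item $d\to\infty$ and $k\epsilon_*^2\to\infty$;
\item $\epsilon_*=0$, $q$ is fixed and $k,\ell\to\infty$.
\end{enumerate}
In particular, it holds if $q$ and $\epsilon_1=\dots=\epsilon_\ell\in[0,1)$ are fixed and $k,\ell\to\infty$ in any manner.
\end{theorem}

The next theorem answers the question of \cite{DDHE} on several worst links, over every field. Let $\xi_d$ be the largest eigenvalue of a $d\times d$ Hermitian matrix $X$ with density proportional to $e^{-\operatorname{tr}X^2/2}$.

\begin{theorem}\label{Tfix}
Fix $q,\ell,\epsilon_1,\dots,\epsilon_\ell$ with $\epsilon_*>0$. As $k\to\infty$, the variable $((1-\epsilon_*)D-k)/\sqrt{\epsilon_*k}$ converges in distribution to $\xi_d$, and
$$\EE D=\frac{k}{1-\epsilon_*}+\frac{\sqrt{\epsilon_*k}}{1-\epsilon_*}\,\big(\EE\xi_d+o(1)\big).$$
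\end{theorem}

\begin{theorem}\label{Ttri}
Fix $q$, and let $L_1,\dots,L_m$ be independent and uniform among all lower triangular $n\times n$ matrices over $\F_q$. Suppose that $m,n\to\infty$ with $\limsup m/n<q-1$. Let $u>0$ be the solution of $n=m(1+u)^2\sum_{r\ge1}q^r(q^r+u)^{-2}$, and put
$$\mu=\frac n{1+u}+m\sum_{r\ge1}\frac u{q^r+u},\qquad \sigma^3=\frac{mu^2}{1+u}\sum_{r\ge1}\frac{q^r(q^r-1)}{(q^r+u)^3}.$$
Then $\PP\big(\operatorname{corank}(L_m\cdots L_1)\le\mu+\sigma s\big)\to F_{GUE}(s)$ for every $s\in\mathbb{R}$.
\end{theorem}

\begin{definition}\label{DTW}
The GUE Tracy--Widom distribution function \cite{TW} is $F_{GUE}(s)=\det(I-K_{Ai})_{L^2(s,\infty)}$. With $\mathcal C_\pm=\{\pm\max(1,|y|)+\ii y:y\in\mathbb{R}\}$ oriented upward, the Airy kernel is
$$K_{Ai}(s,s')=\frac1{(2\pi\ii)^2}\int_{\mathcal C_-}dZ\int_{\mathcal C_+}dW\,\frac{e^{W^3/3-s'W-Z^3/3+sZ}}{W-Z}.$$
\end{definition}

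\subsection{Discussion and extensions}
Suppose that all links have the same erasure probability $\epsilon$. If we keep only the $\ell$ terms $b=\beta_j$ in (\ref{EN}), we get
$$N_\infty=\frac{(\sqrt k+\sqrt{\epsilon\ell})^2}{1-\epsilon},$$
which is the centering for $q=\infty$ \cite{Joh}. The remaining terms are the price of a finite field. The term $b=-t^r$ is at least $t^r$, so $N-N_\infty\ge(\ell-1)/(q-1)$. Hence, when $k/\ell$ is bounded, no fixed field attains the delay of the queueing model to leading order. For example, if $q=2$, $\epsilon=1/2$ and $k=\ell$ is large, then $N\approx8.67k$, while $N_\infty\approx5.83k$.

If $\epsilon>0$ and $1\ll\ell\ll k$, then $p\to1-\epsilon$ by (\ref{Eid}) below. The remaining terms increase with $p$, and so
$$\frac{N-N_\infty}{\ell}\to\sum_{r\ge1}\left[\frac{t^r}{(1-\epsilon)(1-t^r)}+\frac{t^r}{\epsilon+(1-\epsilon)t^r}\right].$$
For $\epsilon=0$ and $k\ge\ell$, the estimate $(1+u)\sum_{r\ge1}(q^r+u)^{-1}=\log_q(1+u)+O(1)$ gives instead $N=k+(\ell-1)\log_q(k/\ell)+O(\ell)$.

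A link whose end nodes differ in dimension by $g$ delivers a new dimension with probability $(1-\epsilon_j)(1-t^g)$. These probabilities have the form of the higher spin vertex weights of \cite{CP}. Such vertex models are known to be related to Macdonald and Hall--Littlewood measures \cite{Bor,BBW}. We do not use this description.

Theorem \ref{Texact} holds for all parameters, but our limit theorems leave out some regimes. These include bounded $k$, lossless networks of bounded length, and the crossover between Theorems \ref{TTW} and \ref{Tfix}.

\subsection{Outline}
Section \ref{S2} collects the facts we quote. Section \ref{S3} identifies the Hall--Littlewood measure and proves Theorem \ref{Texact}. Section \ref{S4} proves Theorems \ref{TTW} and \ref{Ttri}, and Section \ref{S5} proves Theorem \ref{Tfix}. The two lemmas on contours that these proofs need are proved in Section \ref{S6}.

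\section{General definitions}\label{S2}
Our reference for the algebraic material in this section is \cite{Mac}.

\subsection{Partitions and modules}
For a partition $\lambda$ let $\lambda_1'$ be the number of its nonzero parts, and let $\mathfrak n(\lambda)=\sum_i(i-1)\lambda_i$. Put $\oo=\F_q[[\varpi]]$. A finite $\oo$-module has {\em type} $\lambda$ if it is isomorphic to $\bigoplus_i\oo/\varpi^{\lambda_i}\oo$. We regard functions of partitions as functions of finite modules. Their {\em Hall product} is
$$(f*g)(V)=\sum_{V'\subset V}f(V/V')\,g(V'),$$
where the sum is over submodules. The finitely supported functions form the {\em Hall algebra}. The indicator functions $\mathbf 1_\lambda$ are a basis of it, and the $\mathbf 1_{(1^r)}$ generate it \cite[II (2.3)]{Mac}.

\subsection{Symmetric functions}\label{Ssym}
Let $P_\lambda$ and $Q_\lambda$ be the Hall--Littlewood functions with parameter $t=1/q$. We need three facts.

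First, $\mathbf 1_\lambda\mapsto t^{\mathfrak n(\lambda)}P_\lambda$ is an isomorphism from the Hall algebra to the algebra of symmetric functions \cite[III (3.4)]{Mac}. Here $P_{(1^r)}$ is the elementary symmetric function $e_r$.

Second, let $T_i$ be the operator which sets the variable $x_i$ to $0$, and let
$$\mathcal D(\zeta)=\frac1{\det[x_i^j]}\sum_{w}\operatorname{sgn}(w)\prod_{i=1}^nx_i^{w(i)}\prod_{i=1}^n\big(1+\zeta t^{w(i)}T_i\big).$$
Here $1\le i\le n$, $0\le j\le n-1$, and $w$ runs over the bijections between these two ranges. This is Macdonald's operator \cite[VI (3.2)]{Mac} with the first Macdonald parameter equal to $0$. By \cite[VI (4.15)]{Mac},
\begin{equation}\label{Eeig}
\mathcal D(\zeta)P_\lambda(x_1,\dots,x_n)=\prod_{i=0}^{n-\lambda_1'-1}(1+\zeta t^i)\cdot P_\lambda(x_1,\dots,x_n).
\end{equation}

Third, suppose that $\sum_iH_iz^i=\prod_i(1+b_iz)/\prod_i(1-a_iz)$, where $a_i,b_i\ge0$ are summable, and put $H_i=0$ for $i<0$. Then $\det[H_{\lambda_i-i+j}]\ge0$ for every partition $\lambda$. This is the nonnegativity of the corresponding specialization of Schur functions, see \cite[Section 2.2.1]{BC}.

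\subsection{Background on Fredholm determinants}
For a kernel $K$ on a countable set $X$ we write
$$\det(I-K)_X=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{y_1,\dots,y_j\in X}\det[K(y_a,y_b)]_{a,b=1}^j.$$
We use the following standard criterion, compare \cite[Section 2.5]{Dim}.

\begin{lemma}\label{LFred}
Consider sequences of reals $k'$ and $\sigma\to\infty$, of integers $x$ with $(k'-x)/\sigma\to s_0$, and of kernels $K$ on $\mathbb{Z}_{<x}$. Write $y=k'-\sigma s$ and $y'=k'-\sigma s'$. Suppose that $|\sigma K(y,y')|\le Ce^{-as-a's'}$ for constants $C,a,a'$ with $a+a'>0$, and that $\sigma K(y,y')-K^\infty(s,s')\to0$ uniformly for bounded $s,s'$, where $K^\infty$ is continuous. Then $\det(I-K)_{\mathbb{Z}_{<x}}\to\det(I-K^\infty)_{L^2(s_0,\infty)}$.
\end{lemma}
\begin{proof}
The $j$-th inner sum is the integral of a step function of $s_1,\dots,s_j$. By Hadamard's inequality this function is bounded by $C_1^jj^{j/2}\prod_ie^{-(a+a')s_i}\mathbf 1_{s_i>s_0-1}$. Dominated convergence applies to each integral and to the sum over $j$.
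\end{proof}

\section{Finite time formulas}\label{S3}
In this section the time $n\ge1$ is fixed. We express $\PP(D\le n)$ through the rank of a random matrix and compute the law of that rank.

\subsection{The transfer matrix}
Let $E_j$ be a diagonal $n\times n$ matrix whose diagonal entries are $0$ with probability $\epsilon_j$ and $1$ otherwise. Let $L_j$ be a uniform lower triangular $n\times n$ matrix and $\Xi$ a uniform $n\times k$ matrix over $\F_q$, with all entries of all these matrices independent. Put
$$G=E_\ell L_{\ell-1}E_{\ell-1}\cdots L_1E_1,\qquad h_n=\operatorname{rank}G.$$
We record an erased packet as the zero vector. A combination of some vectors with independent uniform coefficients is uniform in their span. Hence the packets received by node $\ell$ in the first $n$ slots are distributed as the rows of $G\Xi$. Given $G$, the $k$ columns of $G\Xi$ are independent and uniform in the image of $G$. Therefore
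\begin{equation}\label{EDh}
\PP(D\le n)=\EE\prod_{i=0}^{k-1}\big(1-t^{h_n-i}\big).
\end{equation}
The product vanishes if $h_n<k$.

\subsection{The cokernel and the Hall--Littlewood measure}
Let $\hat L_j$ be lower triangular with independent Haar distributed entries in $\oo$. Let $\hat E_j$ be obtained from $E_j$ by replacing each diagonal zero by $\varpi$. The matrix $\hat G=\hat E_\ell\hat L_{\ell-1}\cdots\hat L_1\hat E_1$ is almost surely nonsingular, and its reduction modulo $\varpi$ is distributed as $G$. If $\lambda$ is the type of $\oo^n/\hat G\oo^n$, then $n-\lambda_1'$ is thus distributed as $h_n$. Put
$$\Pi(z)=\left(\frac{1-t}{1-tz}\right)^{\ell-1}\prod_{j=1}^\ell(1-\epsilon_j+\epsilon_jz),\qquad\text{so that}\quad\Pi(1)=1,\quad\varphi(z)=\frac{\Pi(0)}{\Pi(z)}.$$

\begin{proposition}\label{PHL}
Expand $\prod_{i=1}^n\Pi(x_i)=\sum_{\lambda_1'\le n}a_\lambda P_\lambda(x_1,\dots,x_n)$. Then each polynomial $a_\lambda P_\lambda$ has nonnegative coefficients, and the cokernel of $\hat G$ has type $\lambda$ with probability $a_\lambda P_\lambda(1,\dots,1)$.
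\end{proposition}

By the Cauchy identity, $a_\lambda=\Pi(0)^nQ_\lambda(\rho)$ for the specialization $\rho$ with $\sum_rQ_{(r)}(\rho)z^r=1/\varphi(z)$. So this law is a Hall--Littlewood measure.

\begin{proof}
By a {\em lattice} we mean a submodule $\Lambda\subset\oo^n$ of finite index. Let $\mathcal U$ be the group of lower triangular matrices in $GL_n(\oo)$. Every lattice equals $A\oo^n$ for a lower triangular $A$, which is unique up to right multiplication by $\mathcal U$. Let $\nu_i(\Lambda)$ be the valuation of $A_{ii}$, and put $\chi(\Lambda)=t^{\sum_i(i-1)\nu_i(\Lambda)}$. We have $\nu(A\Lambda)=\nu(A\oo^n)+\nu(\Lambda)$, and $\Lambda\mapsto A\Lambda$ is a bijection from all lattices to the sublattices of $A\oo^n$.

\medskip\noindent{\bf Step 1.} For a function $f$ of partitions put $\tilde f=\sum_\Lambda f(\oo^n/\Lambda)\chi(\Lambda)x^{\nu(\Lambda)}$. We claim that
\begin{equation}\label{ESat}
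\tilde{\mathbf 1}_\lambda=t^{\mathfrak n(\lambda)}P_\lambda(x_1,\dots,x_n).
\end{equation}
This is Macdonald's formula for the Satake transform \cite[Chapter V]{Mac}, and we check it in our normalization. By the preceding paragraph, $f\mapsto\tilde f$ turns Hall products into products. By Section \ref{Ssym} it therefore suffices to treat $\lambda=(1^r)$. Lattices with quotient of this type correspond to subspaces of $\F_q^n$ of codimension $r$. Those with a given $\nu\in\{0,1\}^n$, $|\nu|=r$, form one $\mathcal U$-orbit, a Schubert cell. Its dimension is
\begin{equation}\label{Ecell}
\#\{i<j:\nu_i=0,\ \nu_j=1\}=\sum_j(j-1)\nu_j-\frac{r(r-1)}2.
\end{equation}
So $\tilde{\mathbf 1}_{(1^r)}=t^{r(r-1)/2}e_r$, which proves (\ref{ESat}).

\medskip\noindent{\bf Step 2.} Call a random nonsingular lower triangular matrix $A$ over $\oo$ {\em admissible} if $\PP(A\oo^n=\Lambda)=\chi(\Lambda)f(\oo^n/\Lambda)$ for some function $f$ and all $\Lambda$. If $A_1,A_2$ are independent and admissible, with functions $f_1,f_2$, then conditioning on $A_1$ gives
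$$\PP(A_1A_2\oo^n=\Lambda)=\sum_{\Lambda'\supset\Lambda}\chi(\Lambda')f_1(\oo^n/\Lambda')\frac{\chi(\Lambda)}{\chi(\Lambda')}f_2(\Lambda'/\Lambda)=\chi(\Lambda)(f_1*f_2)(\oo^n/\Lambda).$$
So $A_1A_2$ is admissible.

Left multiplication by a fixed lower triangular $A$ with diagonal valuations $\nu$ multiplies the additive Haar measure on lower triangular matrices by $t^{\sum_ii\nu_i}$. Hence
$$\PP(\hat L_j\oo^n=A\oo^n)=\PP(\hat L_j\in A\,\mathcal U)=(1-t)^nt^{|\nu|}\chi(A\oo^n).$$
Since $|\nu|$ is the length of the module $\oo^n/A\oo^n$, the matrix $\hat L_j$ is admissible. Next let $U_j$ be independent and Haar distributed in $\mathcal U$. Given $\hat E_j$, the lattice $U_j\hat E_j\oo^n$ is uniform in its Schubert cell. By (\ref{Ecell}), the matrix $U_j\hat E_j$ is admissible, with $f=\sum_{r=0}^n\epsilon_j^r(1-\epsilon_j)^{n-r}t^{-r(r-1)/2}\mathbf 1_{(1^r)}$.

\medskip\noindent{\bf Step 3.} The matrix $A=(U_\ell\hat E_\ell)\hat L_{\ell-1}\cdots\hat L_1(U_1\hat E_1)$ is admissible, with some function $f\ge0$. Since $\hat L_jU_j$ is distributed as $\hat L_j$, the cokernels of $A$ and $\hat G$ have the same law. By (\ref{ESat}),
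$$\EE\big[x^{\nu(A\oo^n)};\ \oo^n/A\oo^n\text{ has type }\lambda\big]=f(\lambda)t^{\mathfrak n(\lambda)}P_\lambda(x_1,\dots,x_n).$$
The valuations of the diagonal entries of $A$ are independent, each with generating function $\Pi$. Summing over $\lambda$ gives $f(\lambda)t^{\mathfrak n(\lambda)}=a_\lambda$, and the proposition follows.
\end{proof}

\subsection{Observables and proof of Theorem \ref{Texact}}
The next computation is a form of the refined Cauchy identities studied in \cite{War}.

\begin{proposition}\label{Pdet}
For all $\zeta\in\mathbb{C}$ we have $\EE\prod_{i=0}^{h_n-1}(1+\zeta t^i)=\det(I+\zeta M_n)$.
\end{proposition}
\begin{proof}
The expansion in Proposition \ref{PHL} converges locally uniformly on $[0,q)^n$, because its terms have nonnegative coefficients. At a point with distinct coordinates, $\mathcal D(\zeta)$ is a finite combination of point evaluations, so we may apply it term by term. By (\ref{Eeig}),
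$$\sum_\lambda a_\lambda P_\lambda(x)\prod_{i=0}^{n-\lambda_1'-1}(1+\zeta t^i)=\prod_{i=1}^n\Pi(x_i)\cdot\frac{\det[x_i^j+\zeta\varphi(x_i)(tx_i)^j]}{\det[x_i^j]}.$$
By column operations the numerator on the right equals $\det[f_j(x_i)]$, where $f_j(z)=(z-1)^j+\zeta\varphi(z)(tz-1)^j$. Now let all $x_i\to1$. The ratio of determinants tends to $\det[f_j^{(i)}(1)/i!]_{i,j=0}^{n-1}=\det(I+\zeta M_n)$. The left side tends to the required expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texact}]
The $t$-binomial theorem says that
$$[\zeta^k]\prod_{i=0}^{h-1}(1+\zeta t^i)=t^{k(k-1)/2}\prod_{i=0}^{k-1}\frac{1-t^{h-i}}{1-t^{i+1}}.$$
Combine this with (\ref{EDh}) and Proposition \ref{Pdet}.
\end{proof}

\subsection{A formula suitable for asymptotics}
Define
$$H(z)=\prod_{r\ge0}\frac1{\varphi(t^rz)}=\prod_{b\in\BB}(1+bz)^{\operatorname{sgn}b}=\sum_{i\ge0}H_iz^i.$$
Then $H(tz)=\varphi(z)H(z)$. The poles of $H$ lie in $[q,\infty)$. Its zeros lie in $(-\infty,-1/\beta_*]$, which is empty if $\beta_*=0$. For $y,y'\in\mathbb{Z}$ let
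\begin{equation}\label{EK}
K(y,y')=\frac1{(2\pi\ii)^2}\oint_{C_z}dz\oint_{C_w}dw\,\frac{H(z)(1-z)^n}{H(w)(1-w)^n}\,\frac{w^{y'}}{z^{y+1}(w-z)}.
\end{equation}
Both contours are simple and positively oriented. The contour $C_z$ encloses $0$ and has $[q,\infty)$ in its exterior. The contour $C_w$ encloses $C_z$ and $1$, and has the zeros of $H$ in its exterior. Note that $K(y,y')=0$ for $y<0$.

The random set in the next proposition is a Schur measure, and its kernel is that of \cite{Ok}. Identity (\ref{Ematch}) is of the type used in \cite{Bor}. We give a direct proof, which also justifies the contours.

\begin{proposition}\label{PSchur}
There is a random $n$-element set $\mathcal Y\subset\mathbb{Z}_{\ge0}$ such that $\PP(X\subset\mathcal Y)=\det(I-K)_X$ for all finite $X\subset\mathbb{Z}_{\ge0}$, and
\begin{equation}\label{Ematch}
\EE\prod_{y\in\mathcal Y}(1+\zeta t^y)=\EE\prod_{i=0}^{h_n-1}(1+\zeta t^i).
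\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree less than $n$, and let $Jf\in\mathcal P$ be the Taylor polynomial of $f$ at $1$. A bounded function $\gamma$ on $\mathbb{Z}_{\ge0}$ acts on functions analytic in $|z|<q$ by $z^y\mapsto\gamma(y)z^y$. Consider the operator
$$T_\gamma f=J\big(H^{-1}\gamma(Hf)\big),\qquad f\in\mathcal P.$$
It is the composition of $f\mapsto J\gamma(Hf)$ with the operator $f\mapsto J(H^{-1}f)$, whose determinant is $H(1)^{-n}$. We have $J\gamma(Hz^{n-j})=\sum_yH_{y-n+j}\gamma(y)Jz^y$. The determinant of $(Jz^{y_1},\dots,Jz^{y_n})$ in the basis $z^{n-1},\dots,1$ is $\det[\binom{y_i}{n-j}]=\prod_{i<j}\frac{y_i-y_j}{j-i}$. The Cauchy--Binet formula therefore gives
$$\det T_\gamma=\sum_{y_1>\dots>y_n\ge0}H(1)^{-n}\det[H_{y_i-n+j}]\prod_{i<j}\frac{y_i-y_j}{j-i}\cdot\prod_{i=1}^n\gamma(y_i).$$
The sum converges absolutely, as $H_i$ decays exponentially. The coefficients of $\prod_i\gamma(y_i)$ are nonnegative by Section \ref{Ssym}, and taking $\gamma=1$ shows that they add up to $1$. We take them as the law of $\mathcal Y$, so that $\det T_\gamma=\EE\prod_{y\in\mathcal Y}\gamma(y)$.

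For $\gamma(y)=1+\zeta t^y$ we get $T_\gamma f=f+\zeta J(\varphi(z)f(tz))$. Its matrix in the basis $(z-1)^j$ is $I+\zeta M_n$. So (\ref{Ematch}) follows from Proposition \ref{Pdet}.

For $\gamma=1+\omega\mathbf 1_X$ we get $T_\gamma=I+\omega AA'$. Here $A'f\in\mathbb{C}^X$ lists the coefficients $[z^y]Hf$, $y\in X$, and $A$ sends the basis vector indexed by $y$ to $J(z^y/H)$. Since $\det(I+\omega AA')=\det(I+\omega A'A)$, the coefficient of $\omega^{|X|}$ gives
$$\PP(X\subset\mathcal Y)=\det\big[[z^y]\,H\cdot J(z^{y'}/H)\big]_{y,y'\in X}.$$
By the remainder formula
$$f(z)-Jf(z)=\frac1{2\pi\ii}\oint_{C_w}\frac{(1-z)^nf(w)\,dw}{(1-w)^n(w-z)},$$
applied to $f=z^{y'}/H$, the entries of this matrix are $\mathbf 1_{y=y'}-K(y,y')$.
\end{proof}

Let $Y_n=\min(\mathbb{Z}_{\ge0}\setminus\mathcal Y)$. As the rows of $K$ with $y<0$ vanish, for every integer $x$
\begin{equation}\label{EY}
\PP(Y_n\ge x)=\det(I-K)_{\mathbb{Z}_{<x}},\qquad \PP(Y_n<x)\le\sum_{y<x}K(y,y).
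\end{equation}

\begin{lemma}\label{Lcomp}
For all integers $x$ and $r\ge1$ we have $\PP(h_n\ge x+2r)\le\PP(Y_n\ge x)+3\cdot2^{-r}$, and the same holds with $h_n$ and $Y_n$ exchanged. Moreover,
\begin{equation}\label{Ecomp}
\PP(Y_n\ge k+3r)-2^{2-r}\le\PP(D\le n)\le\PP(Y_n\ge k-2r)+2^{2-r}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\zeta=t^{-x-r}$ and divide (\ref{Ematch}) by $\prod_{y\ge0}(1+\zeta t^y)$. We find that $\EE\prod_{y\in X}(1+t^{y-x-r})^{-1}$ has the same value for $X=\mathbb{Z}_{\ge h_n}$ and for $X=\mathbb{Z}_{\ge0}\setminus\mathcal Y$. The product lies in $[0,1]$. Since $t\le1/2$, it is at least $1-2^{1-r}$ if $\min X\ge x+2r$, and at most $2^{-r}$ if $\min X<x$. This proves the first claim. The product in (\ref{EDh}) is at least $1-2^{-r}$ if $h_n\ge k+r$. Hence $\PP(h_n\ge k+r)-2^{-r}\le\PP(D\le n)\le\PP(h_n\ge k)$, and (\ref{Ecomp}) follows.
\end{proof}

\section{Tracy--Widom asymptotics}\label{S4}
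In this section we find the limit of (\ref{EY}) when $\sigma\delta\to\infty$. Definitions (\ref{EN}) and (\ref{Esigma}) make sense for real $k>0$, and we allow such $k$ whenever $D$ is not involved.

\subsection{The phase function and the contours}
We have $1-(1+b)p=(1-bu)/(1+u)$. The equation for the minimizer in (\ref{EN}), the minimal value and (\ref{Esigma}) therefore read
\begin{equation}\label{Eid}
k=\sum_{b\in\BB}k_b,\qquad N=\sum_{b\in\BB}\frac{|b|(1+u)^2}{(1-bu)^2},\qquad\sigma^3=\sum_{b\in\BB}\frac{k_b}{(1+u)(1-bu)},
\end{equation}
where $k_b=|b|(1+b)u^2/(1-bu)^2$.

\begin{definition}\label{DS}
Let
$$S(v)=\log\frac{H(-ue^v)}{H(-u)}+N\log\frac{1+ue^v}{1+u}-kv,\qquad B(v)=\log(1-p+pe^v)-pv,$$
with $S(0)=B(0)=0$. The function $B$ is analytic in the strip $|\Im v|<\pi$, and $S$ is analytic in this strip with the ray $[-\log(1-\delta),\infty)$ removed. Let
$$\Gamma_\pm=\{v:\ \pm\Re v\ge0,\ |\Im v|\le\pi,\ \Re B(v)=0\}.$$
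\end{definition}

The next two lemmas are proved in Section \ref{S6}. All constants in them are absolute.

\begin{lemma}\label{Lcurve}
For any $p\in(0,1)$ we have $\Gamma_\pm=\{\pm x+\ii\theta:0\le x\le x_\pm,\ |\theta|=\theta_\pm(x)\}$, where $\theta_\pm$ is continuous and strictly increasing from $0$ to $\pi$, is smooth on $(0,x_\pm)$, and satisfies $\theta_\pm(x)=x+O(x^2)$ as $x\to0$. Moreover $ue^{-x_-}<1<ue^{x_+}$, and $\Re B(v+\eta)>0$ for all $v\in\Gamma_+$ and $\eta>0$.
\end{lemma}

\begin{lemma}\label{Ldesc}
For $|v|\le\delta/4$ we have
\begin{equation}\label{Elocal}
S(v)=-\frac{\sigma^3v^3}3\big(1+O(|v|/\delta)\big),\qquad B(v)=O(p|v|^2).
\end{equation}
There is $c>0$ such that
\begin{equation}\label{Eglobal}
\pm\Re S(v)\ge c\,\sigma^3|v|\min(|v|,\delta)^2\qquad\text{for all }v\in\Gamma_\pm.
\end{equation}
\end{lemma}

\subsection{Convergence of $Y_n$ and proofs of Theorems \ref{TTW} and \ref{Ttri}}

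\begin{proposition}\label{PTW}
Suppose that $\sigma\delta\to\infty$, and that $n\ge1$ satisfies $n-N=O(\sigma/p)$. Put $k'=k+p(n-N)$. If $x$ is an integer with $(k'-x)/\sigma\to s_0$, then $\PP(Y_n\ge x)\to F_{GUE}(s_0)$.
\end{proposition}

We prove the proposition in Section \ref{Sproof}, and first deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{TTW}]
Since $1-bu\ge\delta$ for all $b$, (\ref{Eid}) gives $\sigma^3\le k/\delta$. So $\sigma=o(k)$, and $\sigma/p=o(N)$ because $N\ge k/p$. Let $n=\lfloor N+s\sigma/p\rfloor$, which is eventually positive. Then $(k'-k)/\sigma\to s$. We apply (\ref{Ecomp}) with $r=\lceil\sqrt\sigma\rceil$. By Proposition \ref{PTW} both bounds tend to $F_{GUE}(s)$.

It remains to check the two cases. Since $1-bu\le1+u$, (\ref{Eid}) gives
\begin{equation}\label{Elow}
\sigma^3\ge k/(1+u)^2.
\end{equation}
In case (1) we have $1+u<1/\epsilon_*$. If $\delta\ge1/2$, then $\sigma^3\delta^3\ge k\epsilon_*^2/8$ by (\ref{Elow}). If $\delta<1/2$, then $\beta_*u>1/2$, and the $d$ terms $b=\beta_*$ in (\ref{Esigma}) give
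$$\sigma^3\delta^3\ge d\,\beta_*u\,\frac{u+\beta_*u}{1+u}\ge\frac d4.$$
In case (2) we have $\delta=1$. If $u\le q$ we use (\ref{Elow}). If $u>q$ we choose $r\ge1$ with $1<t^ru\le q$. The terms $b=-t^r$ then give $\sigma^3\ge(\ell-1)/(4(1+q)^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttri}]
Take $\ell=m+1$ and all $\epsilon_j=0$, so that the corank equals $n-h_n$. The right side of the equation for $u$ increases from $m/(q-1)$ to $\infty$. So for large $n$ the solution exists, is unique, and is bounded away from $0$. Define $k=\sum_bk_b$ with this $u$. Then $k\to\infty$. By convexity $p=u/(1+u)$ is the minimizer in (\ref{EN}), and (\ref{Eid}) gives $N=n$. Multiplying (\ref{EN}) by $p$ shows that $n-k=\mu$, and the two definitions of $\sigma$ agree. The argument for case (2) gives $\sigma\delta\to\infty$. By Proposition \ref{PTW} and Lemma \ref{Lcomp} with $r=\lceil\sqrt\sigma\rceil$, the variable $(k-h_n)/\sigma=(n-h_n-\mu)/\sigma$ has limit law $F_{GUE}$.
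\end{proof}

\subsection{Proof of Proposition \ref{PTW}}\label{Sproof}
There are three steps. We choose the contours, bound the kernel, and then pass to the limit. Throughout, $\sigma\delta$ is assumed large.

\medskip\noindent{\bf Step 1.} Let $\Gamma_\pm^\sigma$ be $\Gamma_\pm$, oriented upward, with its part in $|\Re v|\le1/\sigma$ replaced by the vertical segment with the same endpoints. Let $C_z$ and $C_w$ be the images of $\Gamma^\sigma_-$ and $\Gamma^\sigma_+$ under $v\mapsto-ue^v$. By Lemma \ref{Lcurve} each of them meets every ray from $0$ exactly once. The curve $C_z$ lies in $|z|<u$ and crosses the positive axis at $ue^{-x_-}<1$. The curve $C_w$ lies in $|w|>u$ and crosses the real axis at $ue^{x_+}>1$ and at $-ue^{1/\sigma}$. Since $\beta_*ue^{1/\sigma}=(1-\delta)e^{1/\sigma}<1$, these contours may be used in (\ref{EK}).

Put $S_n=S+(n-N)B$. For $z=-ue^v$ we have
$$\frac{H(z)(1-z)^n}{H(-u)(1+u)^n}=e^{S_n(v)+k'v}.$$
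The kernel $\tilde K(y,y')=(-u)^{y-y'}K(y,y')$ has the same principal minors as $K$. With $y=k'-\sigma s$ and $y'=k'-\sigma s'$, the substitution $z=-ue^{Z/\sigma}$, $w=-ue^{W/\sigma}$ gives
\begin{equation}\label{Escaled}
\sigma\tilde K(y,y')=\frac1{(2\pi\ii)^2}\int_{\sigma\Gamma_-^\sigma}dZ\int_{\sigma\Gamma_+^\sigma}dW\,\frac{e^{S_n(Z/\sigma)-S_n(W/\sigma)+sZ-s'W}}{\sigma\big(1-e^{(Z-W)/\sigma}\big)}.
\end{equation}

\medskip\noindent{\bf Step 2.} Let $A=|s_0|+1$, so that eventually $s,s'\ge-A$ for all $y,y'<x$. On the contours $\Re Z\le-1$ and $\Re W\ge1$. Hence the denominator in (\ref{Escaled}) has modulus at least $1/2$, and
$$|e^{sZ-s'W}|\le e^{-s-s'}e^{A|Z|+A|W|}.$$
By (\ref{Elocal}) and the assumption on $n$,
\begin{equation}\label{Econv}
S_n(V/\sigma)\to-V^3/3\qquad\text{locally uniformly in }V\in\mathbb{C}.
\end{equation}
So $S_n$ is bounded on the two vertical segments. On the rest of the contours $\Re B=0$, so that $\Re S_n=\Re S$, and (\ref{Eglobal}) gives
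$$\Re S_n(Z/\sigma)\le-c|Z|\min(|Z|,\sigma\delta)^2,\qquad\Re S_n(W/\sigma)\ge c|W|\min(|W|,\sigma\delta)^2.$$
Once $c(\sigma\delta)^2\ge A+1$, the integrand is therefore bounded by $Ce^{-s-s'}e^{-|Z|-|W|}$. Each half of each contour is monotone in both coordinates, so the part of a contour in the disc of radius $R$ has length at most $4R$. It follows that $|\sigma\tilde K(y,y')|\le Ce^{-s-s'}$. It also follows that the region where $|\Re Z|>R$ or $|\Re W|>R$ contributes $O(e^{-R/2})$.

\medskip\noindent{\bf Step 3.} Fix $R>1$. By Lemma \ref{Lcurve}, the endpoints of the parts of the contours with real part in $[-R,R]$ converge to $\pm R\pm\ii R$. By Cauchy's theorem we may replace these parts by the corresponding parts of $\mathcal C_\mp$ for $Z$ and $W$ respectively, together with segments of length $o(1)$. There, by (\ref{Econv}), the integrand converges to that of Definition \ref{DTW}, uniformly for bounded $s,s'$. Letting $R\to\infty$, we get $\sigma\tilde K(y,y')-K_{Ai}(s,s')\to0$ uniformly for bounded $s,s'$. The proposition follows from (\ref{EY}) and Lemma \ref{LFred}.\qed

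\section{Asymptotics for a fixed network}\label{S5}
In this section we prove Theorem \ref{Tfix}. The network is fixed and constants may depend on it. In place of (\ref{Esigma}) we now take
$$p=1-\epsilon_*,\qquad u=\frac p{1-p}=\frac1{\beta_*},\qquad\sigma=\sqrt{np\epsilon_*},$$
and we define $B$ and $\Gamma_+$ with this $p$.

\subsection{Convergence of $Y_n$}

\begin{proposition}\label{Pfix}
If $n\to\infty$ and $x$ is an integer with $(np-x)/\sigma\to s_0$, then $\PP(Y_n\ge x)\to\PP(\xi_d\le s_0)$. Moreover $\PP(Y_n<x)\le Ce^{-(np-x)/\sigma}$ for all large $n$ and all $x\le np$.
\end{proposition}
\begin{proof}
Write $y=np-\sigma s$, $y'=np-\sigma s'$, $z=-ue^v$ and $w=-ue^{v'}$. As in (\ref{Escaled}),
\begin{equation}\label{Efix}
\tilde K(y,y')=\frac1{(2\pi\ii)^2}\iint\frac{H(z)}{H(w)}\,\frac{e^{nB(v)-nB(v')+\sigma sv-\sigma s'v'}}{1-e^{v-v'}}\,dv\,dv'.
\end{equation}
We consider $s,s'\ge-A$ for a fixed $A$, and put $Z=\sigma v$, $W=\sigma v'$. The function $H$ has a zero of order exactly $d$ at $-u$, and $nB(V/\sigma)\to V^2/2$ locally uniformly.

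\medskip\noindent{\bf Step 1.} Let $C_z$ be the circle on which $|z/(1-z)|$ is constant and which passes through $z_0=-ue^{-2/\sigma}$. It encloses $0$ and lies in $\Re z<1/2$. As $n\to\infty$ it tends to a fixed circle with negative center. So $|z|$ has a nondegenerate maximum on $C_z$ at $z_0$, and $\Re v+2/\sigma\le-c|v+2/\sigma|^2$ on $C_z$. Up to an additive constant, $\Re B(v)=\log|1-z|-p\log|z|$. Hence on $C_z$
$$n\Re B(v)=nB(-2/\sigma)+n\epsilon_*(\Re v+2/\sigma)\le C-c|Z|^2.$$
On $C_z$ we also have $|H(z)|\le C|v|^d$ and $|e^{sZ}|\le e^{-2s+A|Z|}$.

Fix $\eta>0$ such that $-u$ is the only zero of $H$ in $[-ue^\eta,0]$. By Cauchy's theorem, the $v'$-integral in (\ref{Efix}) is the integral over $\Gamma_++\eta$ minus the integral over the positively oriented circle $|W|=1$.

\medskip\noindent{\bf Step 2.} On the fixed compact curve $\Gamma_++\eta$ we have $\Re B\ge c>0$ by Lemma \ref{Lcurve}. There $1/H(w)$ and $1/(1-e^{v-v'})$ are bounded, and $|e^{-\sigma s'v'}|\le e^{C\sigma}$. This curve thus contributes $O(e^{-cn/2}e^{-2s})$ to $\sigma\tilde K$.

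On $|W|=1$ we have $|H(z)/H(w)|\le C|Z|^d$, $|e^{-nB(v')-s'W}|\le Ce^{s'}$ and $|\sigma(1-e^{v-v'})|\ge1/2$. Therefore $|\sigma\tilde K(y,y')|\le Ce^{-2s+s'}$. With (\ref{EY}), this proves the second claim.

\medskip\noindent{\bf Step 3.} In the variable $Z$, the contour $C_z$ converges locally to the line $\Re Z=-2$. By the Gaussian bound of Step 1, $\sigma\tilde K(y,y')$ converges, uniformly for bounded $s,s'$, to
$$\frac1{(2\pi\ii)^2}\int_{-2+\ii\mathbb{R}}dZ\oint_{|W|=1}dW\,\frac{Z^d}{W^d}\frac{e^{Z^2/2+sZ-W^2/2-s'W}}{Z-W}=\frac{e^{-s^2/2}}{\sqrt{2\pi}}\sum_{j=0}^{d-1}\frac{\mathrm{He}_j(s)\mathrm{He}_j(s')}{j!}.$$
The equality follows by expanding $1/(Z-W)$ in powers of $W/Z$. Here $\mathrm{He}_j$ are the monic Hermite polynomials for the weight $e^{-s^2/2}$. The right side is the correlation kernel of the eigenvalues of the $d\times d$ GUE. Its Fredholm determinant on $(s_0,\infty)$ is $\PP(\xi_d\le s_0)$, and Lemma \ref{LFred} gives the first claim.
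\end{proof}

\subsection{Proof of Theorem \ref{Tfix}}
For $n=\lfloor(k+s\sqrt{\epsilon_*k})/p\rfloor$ we have $(np-k)/\sigma\to s$. Proposition \ref{Pfix} and (\ref{Ecomp}) with $r=\lceil\sqrt\sigma\rceil$ give the convergence in distribution.

It remains to show that $(D-k/p)/\sqrt k$ is uniformly integrable. The delay is at least the time of the $k$-th unerased transmission on a worst link, which has mean $k/p$ and variance $k\epsilon_*/p^2$. So the negative part is bounded in $L^2$. For the positive part let $\tau\ge1$, $n=\lceil k/p+\tau\sqrt k\rceil$ and $r=\lfloor(np-k)/6\rfloor$. Then $\sigma\le C\sqrt{\tau k}$. For large $k$, (\ref{Ecomp}) and Proposition \ref{Pfix} give
$$\PP(D>n)\le Ce^{-(np-k)/(2\sigma)}+2^{2-r}\le Ce^{-c\sqrt\tau}.$$
This completes the proof.\qed

\section{The function $S$}\label{S6}
In this section we prove Lemmas \ref{Lcurve} and \ref{Ldesc}, in the notation of Section \ref{S4}. The derivative $S'$ is $B'$ times a function whose imaginary part has constant sign in the upper half of the strip. For this reason $\Re S$ is monotone along the lemniscate $\Re B=0$.

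\subsection{Analytic properties}
For real $\kappa$ let
$$f_\kappa(v)=\frac{2\tanh(v/2)}{1-\kappa\tanh(v/2)}=\frac{2(e^v-1)}{2+(1-\kappa)(e^v-1)}.$$
Then
\begin{equation}\label{Eim}
f_\kappa(-v)=-f_{-\kappa}(v),\qquad\Im f_\kappa(v)=\frac{4\Im e^v}{|2+(1-\kappa)(e^v-1)|^2}.
\end{equation}

\begin{lemma}\label{Lfact}
We have $B'=p(1-p)f_{1-2p}$. There are weights $\omega_b\ge0$ with sum $1$, and reals $\kappa_b$ with $|\kappa_b|\le2/\delta$, such that
\begin{equation}\label{Efact}
S'(v)=-\sigma^3f_{1-2p}(v)\sum_{b\in\BB}\omega_bf_{\kappa_b}(v).
\end{equation}
\end{lemma}
\begin{proof}
The first formula is a direct computation. Put $U=ue^v$. Then
$$S'(v)=-\sum_{b}\frac{|b|U}{1-bU}+\frac{NU}{1+U}-k.$$
We insert (\ref{Eid}) and use the identity
$$-\frac{(1-bu)^2U}{1-bU}+\frac{(1+u)^2U}{1+U}-(1+b)u^2=-\frac{(1+b)(U-u)^2}{(1+U)(1-bU)}.$$
This gives
$$S'(v)=-\sum_bk_b\,\frac{e^v-1}{1+ue^v}\cdot\frac{e^v-1}{1-bue^v}.$$
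For $\gamma<1$ we have $(e^v-1)/(1-\gamma e^v)=f_\kappa(v)/(1-\gamma)$ with $\kappa=(1+\gamma)/(1-\gamma)$. For $\gamma=-u$ we get $\kappa=1-2p$, and for $\gamma=bu\le1-\delta$ we get $|\kappa|\le2/\delta$. The formula for $\sigma^3$ in (\ref{Eid}) now gives (\ref{Efact}).
\end{proof}

If $|\kappa|\le2/\delta$ and $|v|\le\delta/4$, then $f_\kappa(v)=v(1+O(|v|/\delta))$. Integrating the formulas of Lemma \ref{Lfact} proves (\ref{Elocal}).

The function $B(-v)$ is the function $B$ with $p$ replaced by $1-p$. By (\ref{Eim}), the function $-S(-v)$ satisfies (\ref{Efact}) with $p$ replaced by $1-p$ and $\kappa_b$ by $-\kappa_b$. Below we use no property of $S$ other than (\ref{Efact}) and $S(0)=0$. It is therefore enough to treat $\Gamma_+$, and by conjugation symmetry only its upper half.

\subsection{Descent contours and proof of Lemma \ref{Lcurve}}
Let $v=x+\ii\theta$ with $x\ge0$. Then
$$|1-p+pe^v|^2-e^{2px}=4p(1-p)e^x\big(g(x)-\sin^2(\theta/2)\big),\qquad g(x)=\frac{(1-p+pe^x)^2-e^{2px}}{4p(1-p)e^x}.$$
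So $\Re B(v)$ has the sign of $g(x)-\sin^2(\theta/2)$. One checks that $g(0)=g'(0)=0$ and $g''-g=e^{(2p-1)x}-1/2$. Hence $g=g_0+g_1$, where
$$g_0(x)=\frac{1-(1+x)e^{-x}}2,\qquad g_1(x)=\int_0^x\sinh(x-y)\big(e^{(2p-1)y}-e^{-y}\big)dy.$$
We have $g_0'=xe^{-x}/2\ge(1-e^{-x})e^{-x}/2$ and $g_1'\ge g_1>0$ for $x>0$. So $g$ increases strictly from $0$ to $\infty$, and
\begin{equation}\label{Eg}
g(x)\ge\frac{(1-e^{-x})^2}4,\qquad g'(x)\ge g(x)-\frac12.
\end{equation}
Also $g(x)=x^2/4+O(x^3)$ as $x\to0$, uniformly in $p$. We define $x_+$ by $g(x_+)=1$ and put $\theta_+=2\arcsin\sqrt g$. At the endpoint of the curve, $|1-p-pe^{x_+}|=e^{px_+}>1$. This forces $pe^{x_+}>1-p$, that is, $ue^{x_+}>1$. The remaining claims of Lemma \ref{Lcurve} follow from the properties of $g$ just listed.\qed

\subsection{Proof of Lemma \ref{Ldesc}}
It remains to prove (\ref{Eglobal}) on the upper half of $\Gamma_+$.

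We first show that $px\le2$ there. If $p\ge1/2$, the equation for $g$ gives $1\ge g(x)\ge(\cosh x-1)/2$, so $x\le2$. If $p\le1/2$, then $pe^x\le1-p+e^{px}\le2e^{x/2}$, so $px\le2p\log(2/p)\le2$. Write $\rho=|e^v-1|$. On $\Gamma_+$ we conclude that
$$|f_{1-2p}(v)|=\frac{\rho}{|1-p+pe^v|}=\rho e^{-px}\ge e^{-2}\rho.$$

Parametrize the curve by arclength $\tau$, starting from $0$. Since $\Re B=0$ on it, $f_{1-2p}(v)\,dv/d\tau$ is purely imaginary. It does not vanish for $\tau>0$. Its imaginary part is positive for small $\tau$, because the curve leaves $0$ in the direction $e^{\ii\pi/4}$. So it equals $\ii|f_{1-2p}(v)|$. By (\ref{Efact}), (\ref{Eim}) and $|1-\kappa_b|\le3/\delta$,
\begin{equation}\label{Eder}
\frac d{d\tau}\Re S(v)=\sigma^3|f_{1-2p}(v)|\sum_b\omega_b\Im f_{\kappa_b}(v)\ge\sigma^3e^{-2}\rho\,\frac{4e^x\sin\theta}{(2+3\rho/\delta)^2}\ge0.
\end{equation}

Consider first the part of the curve where $g(x)\le3/4$, that is, $\theta\le2\pi/3$. There $\sin\theta=2\sqrt{g(1-g)}\ge\sqrt g$. We have
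$$\rho^2=(e^x-1)^2+4e^x\sin^2(\theta/2).$$
This shows that $\rho\ge2|v|/\pi$. By (\ref{Eg}) it also shows that $\rho^2\le8e^{2x}g$, so that $e^x\sin\theta\ge\rho/3$. Now (\ref{Eder}) gives
$$\frac d{d\tau}\Re S(v)\ge c\,\sigma^3\min(|v|,\delta)^2$$
with an absolute $c>0$. Since $0\le d|v|/d\tau\le1$, integration gives (\ref{Eglobal}) on this part.

On the remaining part $g'\ge1/4$ by (\ref{Eg}). So $x$ increases by at most $1$ along it, while $\theta$ increases by $\pi/3$. At its starting point $|v|\ge2\pi/3>\delta$, and hence $|v|$ at most doubles. By (\ref{Eder}), $\Re S$ does not decrease. So (\ref{Eglobal}) holds on this part too, with half the constant.\qed

\end{document}
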